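# A short proof that Hochschild cohomology classifies curved Morita deformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lehmann proved that the first-order curved Morita deformations of a dg algebra $A$ over a field are classified by $HH^2(A)$. His proof constructs curved $A_\infty$ algebras and bimodules, and then strictifies them using a curved Yoneda embedding and Koszul duality. We give a direct proof in which nothing needs to be strictified. On a semifree algebra, every Hochschild 2-class is already represented by a curved dg structure. On a semifree bimodule, we lift the differential arbitrarily and correct it once.

## 1. Introduction

### The theorem

Let $k$ be any field and let $\Lambda=k[\varepsilon]/(\varepsilon^2)$. Algebras are unital and $\mathbb Z$-graded, with no boundedness or finiteness assumptions. Unadorned tensor products are over $k$, and $V[\varepsilon]=V\otimes\Lambda$. All structures over $\Lambda$ are $\Lambda$-linear.

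A *curved deformation* of a dg $k$-algebra $B$ is a graded $\Lambda$-free algebra $B_\varepsilon$, with a derivation $D$ of degree 1 and an element $\theta_B\in\varepsilon B_\varepsilon$ of degree 2, such that
$$D\theta_B=0,\qquad D^2=[\theta_B,-],\qquad (B_\varepsilon,D)\otimes_\Lambda k=(B,d).$$
A *cdg $B_\varepsilon$-$C_\varepsilon$-bimodule* is a graded bimodule with an operator $D$ of degree 1 that satisfies the Leibniz rule and $D^2z=\theta_Bz-z\theta_C$. A dg $B$-$A$-bimodule $X$ is *Morita* if $-\otimes^L_BX$ is an equivalence between the derived categories of $B$ and $A$.

**Definition** ([Le]). A *curved Morita deformation* of a dg algebra $A$ is a pair $(B_\varepsilon,X)$, where $B_\varepsilon$ is a curved deformation of some dg algebra $B$ and $X$ is a Morita $B$-$A$-bimodule. It is *equivalent* to $(C_\varepsilon,Y)$ if there is a cdg $B_\varepsilon$-$C_\varepsilon$-bimodule $Z_\varepsilon$ such that:

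- $Z_\varepsilon$ is free as a graded $B_\varepsilon$-module and as a graded $C_\varepsilon$-module;
- $Z=Z_\varepsilon\otimes_\Lambda k$ is a cofibrant $B$-$C$-bimodule;
- $Z\otimes_CY\cong X$ in the derived category of $B$-$A$-bimodules.

A curved deformation has a class $[B_\varepsilon]\in HH^2(B)$, and $X$ gives Keller's isomorphism $\varphi_X\colon HH^*(B)\to HH^*(A)$. Both are recalled in §2. Put
$$\nu(B_\varepsilon,X)=\varphi_X[B_\varepsilon]\in HH^2(A).$$

**Theorem** (Lehmann). *Two curved Morita deformations of $A$ are equivalent if and only if they have the same image under $\nu$, and every class in $HH^2(A)$ is such an image. Thus equivalence is an equivalence relation, and $\nu$ induces a bijection from the set $\operatorname{cDef}_A(k[\varepsilon])$ of equivalence classes onto $HH^2(A)$.*

### Previous work

Keller and Lowen [KL] introduced $\nu$ for uncurved Morita deformations, where it is not bijective in general. Lowen and Van den Bergh [LV] obtained a bijection for formal deformations of cohomologically bounded above dg algebras in characteristic zero.

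The theorem above is the main result of [Le], and it is used in [LL]. The proof in [Le] is the only one I know of. It has four parts.

1. Well-definedness is taken from [KL, Proposition 3.3].
2. For surjectivity, a cocycle is turned into a curved $A_\infty$ algebra. This is strictified by the curved Yoneda embedding of De Deken and Lowen [DL].
3. For injectivity, [KL, Lemma 3.8] is used to produce a curved $A_\infty$ bimodule. This is converted to a curved $A_\infty$ module over an enveloping algebra. It is then strictified by Positselski's Koszul duality [Po], extended from a field to $\Lambda$.
4. Reflexivity and symmetry of equivalence are proved by repeating part 3.

The paper [Le] also contains a separate result on filtered derived categories. That result plays no part in the bijection and is not treated here.

### What is new

The contribution of this note is the proof. We resolve before deforming, so that every object we construct is strict. No $A_\infty$ structure, Yoneda embedding or Koszul duality appears, and no deformation-theoretic result is quoted. We use only ordinary semifree and bar resolutions, basic dg Morita theory, and the isomorphism $\varphi_X$ that enters the definition of $\nu$. The properties of $\varphi_X$ are reproved in the appendix.

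The proof also gives two sharper statements.

- For any one semifree resolution $R\to A$, every curved Morita deformation of $A$ is equivalent to one on $R[\varepsilon]$ with *undeformed multiplication* (Proposition 2).
- Any semifree bimodule that matches the two Hochschild classes *itself* lifts to a cdg bimodule, with no need to replace it by a quasi-isomorphic one (Proposition 4).

The ingredients have well-known sources. Computing Hochschild cohomology of a free algebra by derivations is classical; see [CQ], and [Ta] for dg models. Obtaining an obstruction by squaring a lifted differential is also classical; see [Lo] for its relation to Hochschild classes. The arrow category comes from [Ke2, KL], and Proposition 4(a) is the well-definedness argument of [KL].

## 2. Preliminaries

### Semifree resolutions

A dg module, bimodule or algebra is *semifree* if it is free, as a graded object, on a well-ordered set of homogeneous generators, and the differential of each generator involves only earlier ones. For example, $B\otimes W\otimes C$ is a semifree bimodule for any complex $W$: list a basis of the cycles of $W$ first.

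We use the following standard facts about uncurved dg algebras [Ke1, Dr].

- Every dg algebra and every dg bimodule has a semifree resolution.
- Semifree bimodules are cofibrant, and a quasi-isomorphism between them is a homotopy equivalence. If $Z$ is a cofibrant $B$-$C$-bimodule, then $Z\otimes_C-$ computes $Z\otimes_C^L-$.
- A bimodule $X$ is Morita if and only if it has an inverse $X^{-1}$ for $\otimes^L$. A quasi-isomorphism of dg algebras $R\to A$ makes $A$ a Morita $R$-$A$-bimodule.

**Lemma 1.** *Let $\cdots\to P_1\to P_0\to M\to0$ be a complex of semifree dg bimodules. Suppose it has a $k$-linear contracting homotopy that commutes with the internal differentials. Then, for every dg bimodule $N$, the map from $\operatorname{Hom}(M,N)$ to the product total complex of $\operatorname{Hom}(P_\bullet,N)$ is a quasi-isomorphism. Here $\operatorname{Hom}$ denotes the complex of bimodule maps.*

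*Proof.* The direct sum total complex $P$ of $P_\bullet$ is semifree: list the generators of $P_0$, then those of $P_1$, and so on. The contraction shows that $P\to M$ is a quasi-isomorphism. It is therefore a homotopy equivalence of bimodules. Apply $\operatorname{Hom}(-,N)$. ∎

### The class of a deformation

The Hochschild complex of $B$ is
$$CH^n(B)=\prod_{p\ge0}\operatorname{Hom}_k^{n-p}(B^{\otimes p},B).$$
On a cochain $f$ of arity $p$ and internal degree $|f|$, its differential is $\partial f=bf-(-1)^p[d,f]$. Here $[d,f]=df-(-1)^{|f|}fd$ and
$$
\begin{aligned}
(bf)(a_0,\dots,a_p)={}&(-1)^{|f||a_0|}a_0f(a_1,\dots,a_p)+\sum_{i=1}^p(-1)^if(\dots,a_{i-1}a_i,\dots)\\
&+(-1)^{p+1}f(a_0,\dots,a_{p-1})a_p .
\end{aligned}
$$
This is the product total complex of $\operatorname{Hom}_{B\text{-}B}(\operatorname{Bar}_\bullet B,B)$, where $\operatorname{Bar}_pB=B\otimes B^{\otimes p}\otimes B$. The same formulas define $CH$ for a dg category, with composable strings of morphisms as arguments.

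Consider any product $x*y=xy+\varepsilon\mu(x,y)$, operator $D=d+\varepsilon\delta$ and element $\theta=\varepsilon c$ on $B[\varepsilon]$, of degrees $0$, $1$ and $2$ respectively. No axioms are assumed. Put $\eta=(c,\delta,\mu,0,\dots)\in CH^2(B)$. Expanding with $\varepsilon^2=0$ gives the four possibly nonzero components of $\varepsilon\,\partial\eta$:
$$
\begin{aligned}
-\varepsilon\,dc&=-D\theta,\\
\varepsilon\,(bc+[d,\delta])(x)&=D^2x-[\theta,x],\\
\varepsilon\,(b\delta-[d,\mu])(x,y)&=Dx*y+(-1)^{|x|}x*Dy-D(x*y),\\
\varepsilon\,(b\mu)(x,y,w)&=x*(y*w)-(x*y)*w .
\end{aligned}\tag{1}
$$
So $\partial\eta$ measures the failure of the cdg axioms. The same identities hold for dg categories.

Given a curved deformation $B_\varepsilon$, choose a graded $\Lambda$-linear identification $B_\varepsilon\cong B[\varepsilon]$ lifting the identity of $B$. By (1), the resulting cochain $\eta_B$ is a cocycle. Changing the identification by $1+\varepsilon f$ adds $\partial f=(0,[d,f],bf,0,\dots)$ to it. Its cohomology class is, by definition, $[B_\varepsilon]$.

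### Keller's isomorphism

For a dg $B$-$C$-bimodule $Z$, the *arrow category*
$$T_Z=\begin{pmatrix}B&Z\\0&C\end{pmatrix}$$
is the dg category with two objects and the displayed morphism complexes. Restriction to the two objects gives an exact sequence
$$0\longrightarrow K\longrightarrow CH(T_Z)\longrightarrow CH(B)\oplus CH(C)\longrightarrow0.\tag{2}$$
The kernel $K$ consists of the cochains supported on strings $(x_1,\dots,x_p,z,y_1,\dots,y_q)$ with $x_i\in B$, $z\in Z$ and $y_j\in C$.

We say that $Z$ *matches* $\beta\in HH^n(B)$ with $\gamma\in HH^n(C)$ if $(\beta,\gamma)$ is the restriction of a class in $HH^n(T_Z)$. Equivalently, the connecting map of (2) kills $(\beta,\gamma)$.

Keller [Ke2] showed that, for Morita $Z$, both restrictions from $HH^*(T_Z)$ are isomorphisms. Matching is then the graph of an isomorphism, which is by definition $\varphi_Z\colon HH^*(B)\to HH^*(C)$. He also showed that, for Morita bimodules,
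$$X\cong Z\otimes_C^LY\quad\Longrightarrow\quad\varphi_X=\varphi_Y\varphi_Z.\tag{3}$$
See the appendix for a proof.

## 3. Realizing a class

**Proposition 2.** *Let $R$ be a semifree dg algebra. Every class in $HH^2(R)$ is the class of a curved deformation $(R[\varepsilon],\,d+\varepsilon\delta,\,\varepsilon c)$ with undeformed multiplication.*

*Proof.* Let $\Omega$ be the kernel of the multiplication $R\otimes R\to R$. The chain map
$$\Delta\colon R\to\Omega,\qquad \Delta x=x\otimes1-1\otimes x,$$
is the universal derivation: $\operatorname{Hom}_{R\text{-}R}(\Omega,N)=\operatorname{Der}(R,N)$ for every graded bimodule $N$.

A derivation on a free algebra can be prescribed arbitrarily on the generators $v$ and is determined by those values. So the elements $\Delta v$ form a bimodule basis of $\Omega$. By the Leibniz rule, $d\Delta v=\Delta(dv)$ involves only the $\Delta w$ with $w$ earlier than $v$. Hence $\Omega$ is semifree.

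The truncated bar complex
$$\cdots\to R^{\otimes4}\to R^{\otimes3}\to\Omega\to0$$
is contracted by $u\mapsto1\otimes u$. By Lemma 1, the derivations of $R$, placed in arity 1, form a quasi-isomorphic subcomplex of the Hochschild cochains of arity at least 1. Adding the cochains of arity 0 to both complexes leaves the acyclic quotient unchanged. So the cochains $(c,\delta,0,\dots)$, with $\delta$ a derivation, form a quasi-isomorphic subcomplex of $CH(R)$.

Every class in $HH^2(R)$ therefore contains a cocycle $(c,\delta,0,\dots)$. By (1), this cocycle defines the required deformation. ∎

## 4. Lifting a bimodule

A bimodule endomorphism $h$ of $Z$, extended by zero on $B$ and $C$, is a cochain of arity 1 in $K$. It satisfies $bh=0$, so $\partial h=[d,h]$.

**Lemma 3.** *If $Z$ is a semifree bimodule, its bimodule endomorphisms form a quasi-isomorphic subcomplex of $K$.*

*Proof.* Consider the two-sided bar resolution $Q_\bullet=\operatorname{Bar}_\bullet B\otimes_BZ\otimes_C\operatorname{Bar}_\bullet C$ of $Z$. Its terms
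$$Q_m=\bigoplus_{p+q=m}B\otimes(B^{\otimes p}\otimes Z\otimes C^{\otimes q})\otimes C$$
are semifree. The usual contractions of the augmented bar complexes of $B$ and $C$ insert $1$ on the left and on the right, respectively. The first is right $B$-linear, the second is left $C$-linear, and both commute with $d$. They therefore give a contraction of $Q_\bullet\to Z\to 0$ commuting with $d$.

Send $f\in K$ to the bimodule map
$$1\otimes u\otimes1\longmapsto(-1)^qf(u),\qquad u\in B^{\otimes p}\otimes Z\otimes C^{\otimes q}.$$
This identifies the part of $K$ of arity $m+1$ with $\operatorname{Hom}_{B\text{-}C}(Q_m,Z)$. It preserves $[d,-]$ and turns $b$ into composition with the bar differential. Now apply Lemma 1. ∎

**Proposition 4.** *Let $B_\varepsilon$ and $C_\varepsilon$ be curved deformations of $B$ and $C$, and let $Z$ be a dg $B$-$C$-bimodule.*

*(a) If $Z$ is the reduction of a $\Lambda$-free cdg bimodule, then $Z$ matches $[B_\varepsilon]$ with $[C_\varepsilon]$.*

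*(b) If $Z$ is semifree and matches $[B_\varepsilon]$ with $[C_\varepsilon]$, then $Z$ is the reduction of a cdg bimodule that is graded free over $B_\varepsilon$ and over $C_\varepsilon$.*

*Proof.* First let $Z_\varepsilon$ be any $\Lambda$-free graded $B_\varepsilon$-$C_\varepsilon$-bimodule reducing to $Z$. Let $D$ be any lift of $d$ to $Z_\varepsilon$ that satisfies the Leibniz rule. That rule gives
$$D^2(xzy)=[\theta_B,x]\,zy+x\,(D^2z)\,y+xz\,[\theta_C,y].$$
Hence $z\mapsto D^2z-\theta_Bz+z\theta_C$ is a bimodule map. It vanishes modulo $\varepsilon$, so
$$D^2z-\theta_Bz+z\theta_C=\varepsilon\,\omega(z)\tag{4}$$
for a unique bimodule endomorphism $\omega$ of $Z$ of degree 2. Here $\varepsilon\omega$ denotes the composite $Z_\varepsilon\to Z\xrightarrow{\omega}Z\cong\varepsilon Z_\varepsilon$.

Identify $B_\varepsilon$, $C_\varepsilon$, $Z_\varepsilon$ with $B[\varepsilon]$, $C[\varepsilon]$, $Z[\varepsilon]$ as graded $\Lambda$-modules. Their products, actions, operators $D$ and curvatures define a cochain $\eta\in CH^2(T_Z)$ that restricts to $(\eta_B,\eta_C)$. All the cdg axioms hold on $T_Z[\varepsilon]$, except possibly the axiom for $D^2$ on $Z_\varepsilon$. So (1) and (4) give
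$$\partial\eta=\omega.$$
Thus the connecting map of (2) sends $([B_\varepsilon],[C_\varepsilon])$ to $[\omega]\in H^3(K)$. Consequently,
$$Z\text{ matches }[B_\varepsilon]\text{ with }[C_\varepsilon]\quad\Longleftrightarrow\quad\omega\text{ is a coboundary in }K.\tag{5}$$

(a) For a cdg bimodule we have $\omega=0$. Apply (5).

(b) Write $Z=B\otimes V\otimes C$ as a graded bimodule, and put
$$Z_\varepsilon=B_\varepsilon\otimes_\Lambda V[\varepsilon]\otimes_\Lambda C_\varepsilon .$$
This is graded free on each side, because $B_\varepsilon$ and $C_\varepsilon$ are $\Lambda$-free. For each $v$ in a homogeneous basis of $V$, let $Dv$ be any homogeneous lift of $dv$. Extend $D$ by the Leibniz rule, and define $\omega$ by (4).

By (5), $\omega$ is a coboundary in $K$. By Lemma 3, $\omega=[d,h]$ for a bimodule endomorphism $h$ of $Z$ of degree 1. The operator $D'=D-\varepsilon h$ still lifts $d$ and satisfies the Leibniz rule. Moreover,
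$$(D')^2z=D^2z-\varepsilon[d,h](z)=\theta_Bz-z\theta_C .$$
So $(Z_\varepsilon,D')$ is the required cdg bimodule. ∎

## 5. Proof of the theorem

*Equivalent deformations have the same class.* Let $Z_\varepsilon$ be an equivalence from $(B_\varepsilon,X)$ to $(C_\varepsilon,Y)$. Then $Z\otimes^L_CY\cong X$, so $Z\cong X\otimes_A^LY^{-1}$ is Morita. Proposition 4(a) gives $\varphi_Z[B_\varepsilon]=[C_\varepsilon]$. By (3),
$$\varphi_X[B_\varepsilon]=\varphi_Y\varphi_Z[B_\varepsilon]=\varphi_Y[C_\varepsilon].$$

*Deformations with the same class are equivalent.* Suppose that $\varphi_X[B_\varepsilon]=\varphi_Y[C_\varepsilon]$. Let $Z$ be a semifree resolution of the $B$-$C$-bimodule $X\otimes_A^LY^{-1}$. Then $Z$ is cofibrant and Morita, and $Z\otimes_CY\cong X$ in the derived category. By (3) and the injectivity of $\varphi_Y$, we have $\varphi_Z[B_\varepsilon]=[C_\varepsilon]$. Proposition 4(b) lifts $Z$ to an equivalence.

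*Every class occurs.* Let $\alpha\in HH^2(A)$. Choose a semifree resolution $R\to A$ of dg algebras, and let $X$ be $A$ regarded as a Morita $R$-$A$-bimodule. Proposition 2 gives a curved deformation $R_\varepsilon$ with class $\varphi_X^{-1}(\alpha)$. Then $\nu(R_\varepsilon,X)=\alpha$. ∎

## Appendix: Keller's isomorphism

For completeness we recall the proof of the properties of $\varphi$ stated in §2. The argument is due to Keller [Ke2] and involves no deformations.

Let $Z$ be any dg $B$-$C$-bimodule. The construction in Lemma 3 still gives a semifree resolution of $Z$, so $H^{n+1}(K)\cong\operatorname{Ext}^n_{B\text{-}C}(Z,Z)$. Likewise $HH^n(B)=\operatorname{Ext}^n_{B\text{-}B}(B,B)$, and the same holds for $C$.

To compute the connecting map of (2), take cochains $f$ on $B$ and $g$ on $C$ of arity $m$, and extend them by zero to $T_Z$. The part of $\partial(f+g)$ lying in $K$ is the sum of the two terms
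$$(-1)^{m+1}f(x_1,\dots,x_m)\,z\qquad\text{and}\qquad(-1)^{|g||z|}z\,g(y_1,\dots,y_m).$$
Write $\pi$ for the augmentations of the bar complexes. Under the identification in Lemma 3, this sum is the map
$$(-1)^m(\pi\otimes1\otimes g-f\otimes1\otimes\pi)\colon Q_m\to Z.$$
The common factor $(-1)^m$ accounts for the shift between $K$ and the total complex of $\operatorname{Hom}(Q_\bullet,Z)$. So the connecting map is
$$HH^n(B)\oplus HH^n(C)\to\operatorname{Ext}^n_{B\text{-}C}(Z,Z),\qquad(\beta,\gamma)\mapsto Z\otimes^L_C\gamma-\beta\otimes_B^LZ .$$

If $Z$ is Morita, it is invertible. Hence $\beta\mapsto\beta\otimes^LZ$ and $\gamma\mapsto Z\otimes^L\gamma$ are bijective in every degree. The connecting map is then surjective in every degree, so $HH^n(T_Z)$ is its kernel. This kernel projects isomorphically onto both $HH^n(B)$ and $HH^n(C)$, and
$$\varphi_Z(\beta)=\gamma\quad\Longleftrightarrow\quad\beta\otimes^LZ=Z\otimes^L\gamma .$$

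This condition depends only on the isomorphism class of $Z$ in the derived category. If also $\varphi_Y(\gamma)=\alpha$, then
$$\beta\otimes^LZ\otimes^LY=Z\otimes^L\gamma\otimes^LY=Z\otimes^LY\otimes^L\alpha ,$$
which proves (3). ∎

## References

- **[CQ]** J. Cuntz and D. Quillen, *Algebra extensions and nonsingularity*, J. Amer. Math. Soc. 8 (1995).
- **[DL]** O. De Deken and W. Lowen, *Filtered $cA_\infty$-categories and functor categories*, Appl. Categ. Structures 26 (2018).
- **[Dr]** V. Drinfeld, *DG quotients of DG categories*, J. Algebra 272 (2004).
- **[Ke1]** B. Keller, *Deriving DG categories*, Ann. Sci. École Norm. Sup. (4) 27 (1994).
- **[Ke2]** B. Keller, *Derived invariance of higher structures on the Hochschild complex*, preprint (2003).
- **[KL]** B. Keller and W. Lowen, *On Hochschild cohomology and Morita deformations*, Int. Math. Res. Not. (2009).
- **[Le]** A. Lehmann, *Hochschild cohomology parametrizes curved Morita deformations*, arXiv:2406.04945.
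- **[LL]** A. Lehmann and W. Lowen, *Hochschild cohomology and extensions of triangulated categories*, arXiv:2503.13700.
- **[Lo]** W. Lowen, *Hochschild cohomology, the characteristic morphism and derived deformations*, Compos. Math. 144 (2008), arXiv:0707.2602.
- **[LV]** W. Lowen and M. Van den Bergh, *The curvature problem for formal and infinitesimal deformations*, arXiv:1505.03698.
- **[Po]** L. Positselski, *Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence*, Mem. Amer. Math. Soc. 212 (2011).
- **[Ta]** P. Tamaroff, *The Tamarkin–Tsygan calculus of an algebra à la Stasheff*, arXiv:1907.08888.
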